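\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}{\mathcal{E}}

\title{Hellman tables have optimal coverage\\ among chain-based time/memory tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2006, Barkan, Biham and Shamir defined a model of time/memory tradeoffs that contains Hellman tables, distinguished points and rainbow tables. They proved that, for a random function on $N$ points and any scheme with $S$ hidden states, no $M$ chains cover more than $2\sqrt{SNM\ln(SN)}$ values. They deduced a time bound $T=\Omega(N^2/(M^2\ln N))$. This left open whether a better scheme, or unlimited effort in selecting the chains, could beat Hellman's method by an unbounded factor.

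We remove the logarithm from the coverage bound and find the best constant. For $S\ll M\ll N$, the coverage is at most $(1+o(1))\sqrt{8SNM}$. Hellman tables with well chosen chains attain this value when $SM\ll N$ and $M\ll N/\ln^2N$. The proof avoids the union bound over starting points. It derives a quadratic recurrence inequality for the iterated images of the scheme, and bounds its solutions by a differential equation.

The same method shows that covering $pN$ values takes time $T\ge(2/27-o(1))\,p^3N^2/M^2$ for all $\sqrt N\ll M\ll N$, if the lengths of the online searches are fixed by the scheme. If these lengths may depend on the table, we prove $T=\Omega(N^2/M^2)$ when $M^3\gg N^2\ln(SN)$ or $S=O(N/M)$.
\end{abstract}

\section{Introduction}

In 1980, Hellman \cite{Hellman} showed how precomputation speeds up the inversion of a random function $f:[N]\to[N]$. One computes $M$ long chains of values of $f$ and stores only their ends. Any value on a chain can then be inverted with $T$ evaluations of $f$, and a constant fraction of all values can be covered with $TM^2$ of order $N^2$. Many variants have been proposed, and they lie on the same curve.

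Barkan, Biham and Shamir \cite{BBS} explained this up to a logarithmic factor. In their model a chain carries one of $S$ hidden states, an arbitrary rule links successive evaluations of $f$, and the chains are selected with full knowledge of $f$. Their main result can be stated as follows.

\medskip
\noindent{\bf Coverage Theorem \cite{BBS}.} {\em Let $M=N^{\gamma}$ with $0<\gamma<1$. For every scheme with $S$ hidden states, with overwhelming probability over $f$, no $M$ chains cover more than}
\begin{equation}\label{eq:BBS}
2\sqrt{SNM\ln(SN)}
\end{equation}
{\em distinct values of $f$.}
\medskip

From this they obtain that a constant success rate requires $S=\Omega(N/(M\ln N))$ states and, under a natural assumption on the online search, time $T=\Omega(N^2/(M^2\ln N))$.

The logarithm pays for the $(SN)^M$ ways to choose the starting points. It is not obviously an artifact, since selecting chains does help: the same paper gains a small factor by a more expensive precomputation. To our knowledge, it has remained open whether the gain can be unbounded.

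In this paper we show that the gain in coverage is bounded. We replace (\ref{eq:BBS}) by $(1+o(1))\sqrt{8SNM}$ (Theorem \ref{th:cover}) and prove that the constant is exact (Theorem \ref{th:sharp}). We then remove the logarithm from the time bound (Theorems \ref{th:time}--\ref{th:few}), except in one range, described at the end of Section \ref{sec:time}.

\section{Modeling tradeoff schemes}

Throughout, $f:[N]\to[N]$ is uniformly random, limits are taken as $N\to\infty$, and $a\ll b$ means $a=o(b)$. An event holds {\em with high probability} if its probability tends to $1$.

We use the {\em stateful random graphs} of \cite{BBS}. A {\em scheme} with $S$ states is any map
\[
U:[N]\times[S]\to[N]\times[S]
\]
that does not depend on $f$. A {\em node} is a pair $(x,s)$, with {\em point} $x$ and {\em state} $s$. Each node has one outgoing edge,
\begin{equation}
(x,s)\longrightarrow U(f(x),s).
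\end{equation}
A {\em chain} is a finite walk in this graph, and a {\em table} is a set of chains. The {\em coverage} of a table is the number of distinct values $f(x)$ over its nodes $(x,s)$. We write $\Gamma(M)$ for the largest coverage of a table with at most $M$ chains. The starting points and the lengths may depend on $f$ in any way. (In \cite{BBS} the graph is drawn on the pairs $(f(x),s)$. This shift by half a step changes the coverage by at most $M$.)

In Hellman's scheme, $U(y,s)=(\pi_s(y),s)$ for fixed permutations $\pi_1,\dots,\pi_S$. In Oechslin's rainbow scheme \cite{Oechslin}, the state is a counter that advances at each step. In general the next state may depend on $y$, and $U$ need not be injective.

To invert $y$, the online phase tries each state $s$ and walks from $U(y,s)$ in search of a stored end. A {\em schedule} is a vector $(t_s)$ of nonnegative integers, and its {\em cost} is $T=\sum_s t_s$. A table {\em obeys} the schedule if each of its nodes in state $s$ is at most $t_s$ steps from the end of its chain. The assumption in \cite{BBS} is that an unsuccessful search takes at least the cost of the least schedule that the table obeys. In the schemes of Hellman and Oechslin the schedule is fixed in advance, but \cite{BBS} also lets it depend on the table. We consider both cases.

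Fiat and Naor \cite{FN} gave a rigorous version of Hellman's tradeoff. Recently Naor and Sieradzki \cite{NS} proved $TM^2=O(N^3q(f))$ for rainbow tables, where $q(f)$ is the collision probability of $f$. For a random function this is $O(N^2)$.

For unrestricted algorithms, Yao's lower bound \cite{Yao} is only $TM=\widetilde\Omega(N)$, and a substantial improvement would imply new circuit lower bounds \cite{CK}. This motivates restricted models; see \cite{CHM,Gen} for others. Our results concern the model of \cite{BBS}, where $M$ counts chains rather than bits. They do not apply to all data structures, such as that of \cite{KK} for nearly linear memory.

For a single random function, the $h$-th iterate has an image of size about $2N/h$; see Flajolet and Odlyzko \cite{FO} for fixed $h$. We will prove a corresponding upper bound for every scheme. The difficulty is that $N$ random values determine all $SN$ edges, so the edges can be strongly dependent.

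\section{Analysis without a time limit}

We set up the analysis in a form that will also serve in Section \ref{sec:time}. Fix $h\ge1$ and nonempty sets of states $\Sigma_0\subseteq\Sigma_1\subseteq\dots\subseteq\Sigma_h$, not depending on $f$. Write
\[
\sigma_j=|\Sigma_j|,\qquad \sigma=\sigma_h,\qquad \tau=\sigma_0+\dots+\sigma_{h-1}.
\]
A {\em witness of length $j$} for a node $v$ is a walk $v_0,\dots,v_j=v$ in which the state of each $v_i$ is in $\Sigma_i$. Let $I_j$ be the set of nodes that have such a witness, and let $a_j=|I_j|$. A witness of length $j$ {\em uses} the points of $v_0,\dots,v_{j-1}$, and it survives any change of $f$ at other points.

To estimate higher moments we will need to condition on some witnesses being present. Call a nonempty event $\ev$ {\em $w$-certified} if each $f\in\ev$ has a set $W(f)$ of at most $w$ points such that every function agreeing with $f$ on $W(f)$ is in $\ev$. The sure event is $0$-certified.

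The following lemma says that, whatever the scheme, the nodes of $I_j$ that share a state must collide at about the birthday rate.

\begin{lemma}\label{lem:collide}
Let $\ev$ be $w$-certified and put $\alpha_i=\E[a_i\mid\ev]$. Fix $0\le j<h$ and let $X_s=\{x:(x,s)\in I_j\}$. There are random variables $m_s$, for $s\in\Sigma_j$, such that $0\le m_s\le|X_s|$ and
\begin{align}
\E\Big[\sum_s m_s\Bigm|\ev\Big]&\ge\alpha_{j+1}-\sigma(w+2j+1),\label{eq:m1}\\
\E\Big[\sum_s m_s^2\Bigm|\ev\Big]&\le 2N(\alpha_j-\alpha_{j+1}).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Write $f^{x\to y}$ for the function obtained from $f$ by setting its value at $x$ to $y$. Let $\ev_x$ be the event that $f^{x\to y}\in\ev$ for all $y$. Let $B_s$ be the set of points $x$ such that $\ev_x$ holds and $(x,s)\in I_j$ under every $f^{x\to y}$. Then $B_s\subseteq X_s$. Both $\ev_x$ and $\{x\in B_s\}$ are contained in $\ev$, and neither depends on $f(x)$.

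{\em Step 1: the sets $B_s$ contain most of $I_j$.} We claim that
\begin{equation}\label{eq:defect}
\E\Big[\sum_s|X_s\setminus B_s|\Bigm|\ev\Big]\le\sigma(w+j).
\end{equation}
For $s'\in\Sigma_h$, let $R(x,s')$ be the set of $y$ such that one of the first $j$ nodes of the walk starting at $U(y,s')$ has point $x$. A walk does not use $f(x)$ before it first reaches the point $x$, so $R(x,s')$ does not depend on $f(x)$. For given $s'$, each $y$ belongs to at most $j$ of these sets. Hence $\sum_x|R(x,s')|\le jN$.

Let $f\in\ev$. At most $\sigma w$ nodes of $I_j$ have their point in $W(f)$. Consider any other node $(x,s)$ with $x\in X_s\setminus B_s$, and take a witness for it. The event $\ev_x$ holds, so the witness must use $x$. Let $(x,s')$ be the last node with point $x$ among $v_0,\dots,v_{j-1}$. Then $f(x)\in R(x,s')$. Moreover $(x,s')$ determines $(x,s)$, which is the next node with point $x$ on its walk. So the number of these other nodes is at most
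\[
\sum_{x,s'}\mathbf 1[\ev_x]\,\mathbf 1[f(x)\in R(x,s')].
\]
Averaging each term over $f(x)$ shows that this sum has expectation
\[
\frac1N\,\E\sum_{x,s'}\mathbf 1[\ev_x]\,|R(x,s')|\le\sigma j\Pr(\ev).
\]
This proves (\ref{eq:defect}).

{\em Step 2: counting collisions.} Put $J_s=f(X_s)$. Let $C$ be the number of nodes $(x,s)\in I_j$ for which some $x'\in X_s\setminus\{x\}$ has $f(x')=f(x)$. Every node of $I_{j+1}$ has the form $U(y,s)$ with $y\in J_s$. A group of $n\ge2$ colliding nodes yields only one pair $(y,s)$, a loss of at least $n/2$. Therefore
\begin{equation}\label{eq:loss}
a_{j+1}\le\sum_s|J_s|\le a_j-C/2.
\end{equation}

Let $Y(x,s)$ be the set of $y$ such that, under $f^{x\to y}$, some $x'\ne x$ has $(x',s)\in I_j$ and $f(x')=y$. This set does not depend on $f(x)$. If $x\in B_s$ and $f(x)\in Y(x,s)$, then $\ev$ holds and $(x,s)$ is counted by $C$. Averaging over $f(x)$ gives
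\begin{equation}\label{eq:C}
\E\big[C\,\mathbf 1[\ev]\big]\ge\frac1N\,\E\sum_s\sum_{x\in B_s}|Y(x,s)|.
\end{equation}

Now fix $f$, $s$ and $y\in J_s$. Choose $x'\in X_s$ with $f(x')=y$, and a witness for $(x',s)$. If $x$ is neither $x'$ nor one of the at most $j$ points used by this witness, then $y\in Y(x,s)$. With $b_s=\max(0,|B_s|-j-1)$, it follows that
\begin{equation}\label{eq:pairs}
\sum_{x\in B_s}|Y(x,s)|\ge|J_s|\,b_s.
\end{equation}

{\em Step 3: conclusion.} Take $m_s=\min(|J_s|,b_s)$. Since $m_s^2\le|J_s|b_s$, inequalities (\ref{eq:loss})--(\ref{eq:pairs}) give (\ref{eq:m2}). Both $|J_s|$ and $b_s$ are at most $|X_s|$, so
\[
m_s\ge|J_s|+b_s-|X_s|\ge|J_s|-|X_s\setminus B_s|-(j+1).
\]
Summing over $s\in\Sigma_j$ and using (\ref{eq:defect}) and (\ref{eq:loss}) gives (\ref{eq:m1}).
\end{proof}

We now turn the lemma into a recurrence. Define
\begin{equation}\label{eq:z}
z_j=\frac1N\max\big(0,\ \alpha_j-\sigma(w+2h)\big).
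\end{equation}
By (\ref{eq:m1}) and the Cauchy--Schwarz inequality, the left side of (\ref{eq:m2}) is at least $(Nz_{j+1})^2/\sigma_j$. This yields
\begin{equation}\label{eq:rec}
z_0\le\sigma_0,\qquad z_{j+1}+\frac{z_{j+1}^2}{2\sigma_j}\le z_j\quad(0\le j<h),
\end{equation}
where the case $z_{j+1}=0$ is trivial. The map $U$ no longer appears.

\subsection{Bounding the coverage}

We bound the solutions of (\ref{eq:rec}) by the solution of a differential equation. Poblete and Viola \cite[Lemma 1]{PV} use such a comparison for explicit autonomous recurrences. Our recurrence is implicit and has variable coefficients, so we prove the version that we need.

Let $\sigma(x)=\sigma_j$ for $j\le x<j+1$, and let $Q$ be the continuous solution on $[0,h]$ of
\begin{equation}\label{eq:ode}
Q'(x)=-\frac{Q(x)^2}{2\sigma(x)+Q(x)},\qquad Q(0)=\sigma_0 .
\end{equation}
It is positive and decreasing, and it satisfies $(1/Q)'=1/(2\sigma(x)+Q)$. Put
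\[
\eta_h=\frac{3}{2h}\ln\Big(1+\frac h3\Big),
\]
so that $\eta_h\le\frac12$, and $\eta_h\to0$ as $h\to\infty$.

\begin{lemma}\label{lem:ode}
Every nonnegative solution of (\ref{eq:rec}) satisfies $z_j\le Q(j)$ for $0\le j\le h$. Moreover $Q(h)\le(1+\eta_h)\,2\tau/h^2$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=z+z^2/(2\sigma_j)$ and $q=Q(j+1)$. Since $Q\ge q$ on $[j,j+1]$,
\[
\frac1{Q(j)}\ge\frac1q-\frac1{2\sigma_j+q}=\frac1{\varphi(q)}.
\]
If $z_j\le Q(j)$, then $\varphi(z_{j+1})\le z_j\le\varphi(q)$. As $\varphi$ is increasing, $z_{j+1}\le q$. The first claim follows by induction.

For the second, $Q(x)\le\sigma_0\le\sigma(x)$ gives $(1/Q)'\ge1/(3\sigma(x))$. Since $\sigma(x)$ is nondecreasing, integration gives $Q(x)\le3\sigma(x)/(x+3)$. Chebyshev's integral inequality, applied to a nondecreasing and a decreasing function, then gives
\[
\int_0^hQ(x)\,dx\le\frac\tau h\int_0^h\frac{3\,dx}{x+3}=2\tau\eta_h .
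\]
Finally, by the Cauchy--Schwarz inequality,
\[
\frac1{Q(h)}\ge\int_0^h\frac{dx}{2\sigma(x)+Q(x)}\ge\frac{h^2}{2\tau(1+\eta_h)}. \qedhere
\]
\end{proof}

Together with (\ref{eq:z}), this shows that for every $w$-certified event,
\begin{equation}\label{eq:cond}
\E[a_h\mid\ev]\le(1+\eta_h)\frac{2N\tau}{h^2}+\sigma(w+2h).
\end{equation}
For any nodes $u_1,\dots,u_i$, the event $\ev_u=\{u_1,\dots,u_i\in I_h\}$ is either empty or $ih$-certified, by one witness for each node. Summing over the tuples with nonempty event,
\[
\E\,a_h^{i+1}=\sum_u\Pr(\ev_u)\,\E[a_h\mid\ev_u],\qquad \sum_u\Pr(\ev_u)=\E\,a_h^i .
\]
We apply (\ref{eq:cond}) for $i=0,\dots,k-1$. Writing $\|Z\|_k=(\E Z^k)^{1/k}$, we have proved the following.

\begin{theorem}\label{th:image}
For every scheme and all integers $h,k\ge1$,
\begin{equation}
\|a_h\|_k\le(1+\eta_h)\frac{2N\tau}{h^2}+(k+1)\sigma h. 
\end{equation}
\qed
\end{theorem}

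To bound the coverage, take every $\Sigma_j$ equal to $[S]$, so that $\tau=Sh$. All nodes of a chain except its first $h$ belong to $I_h$. Thus
\begin{equation}
\Gamma(M)\le Mh+a_h .
\end{equation}
This holds for all tables at once, which is why no union bound is needed.

Put $M'=M+(k+1)S$ and $\lambda=\sqrt{2SN/M'}$, and take $h=\lceil\lambda\rceil$. Theorem \ref{th:image} gives
\begin{equation}\label{eq:gamma}
\|\Gamma(M)\|_k\le M'h+(1+\eta_h)\frac{2SN}{h}\le\Big(2+\eta_h+\frac1\lambda\Big)\sqrt{2SNM'}.
\end{equation}

We draw two consequences. First, we always have $\|\Gamma(M)\|_k\le4\sqrt{SNM'}$. If $M'<SN/16$, this follows from (\ref{eq:gamma}) because $\lambda>5$. Otherwise it follows from $\Gamma(M)\le SN$. When $S\le M$, take $k=\lfloor M/S\rfloor$, so that $M'\le3M$, and apply Markov's inequality to $\Gamma(M)^k$. Since $4e\sqrt3<19$, this gives part (a) below.

Second, if $S\ll M\ll SN$, let $k\to\infty$ with $kS\ll M$. Then $M'\sim M$ and $\lambda\to\infty$, and Markov's inequality gives part (b).

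\begin{theorem}\label{th:cover}
For every scheme with $S$ states:
\begin{itemize}
\item[(a)] If $S\le M$, then $\Pr\big(\Gamma(M)>19\sqrt{SNM}\big)\le e^{-\lfloor M/S\rfloor}$.
\item[(b)] If $S\ll M\ll SN$, then for every fixed $\varepsilon>0$, with high probability,
\begin{equation}
\Gamma(M)\le(1+\varepsilon)\sqrt{8SNM}.
\end{equation}
\end{itemize}
\qed
\end{theorem}

Hellman's curve improves on exhaustive search only when $M\ge\sqrt N$. In that range the condition $S\le M$ loses nothing, because $S>M$ implies $\sqrt{SNM}>N$. Part (b) also removes the logarithm from the bound on the number of states.

\begin{corollary}
Fix $p,\varepsilon\in(0,1)$ and let $\sqrt N\ll M\ll N$. If $S\le(1-\varepsilon)p^2N/(8M)$, then with high probability no $M$ chains cover $pN$ values.
\end{corollary}

\subsection{Attaining the bound}\label{sec:sharp}

We now show that Hellman's scheme attains the constant $\sqrt8$. Assume
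\begin{equation}\label{eq:range}
S\ll M,\qquad SM\ll N,\qquad M\ll N/\ln^2N.
\end{equation}
In this subsection put $m=\lfloor M/S\rfloor$, $\lambda=\sqrt{2N/m}$ and $K=\lceil2m\lambda\rceil$. Then $\ln N\ll\lambda\ll\sqrt N$ and $SK\sim\sqrt{8SNM}$.

We start with the graph of one uniformly random function $G:[N]\to[N]$. Fix an integer $D$. Call a vertex of a path {\em good} if it is not the first one and its in-degree in $G$ is at most $D$.

\begin{lemma}\label{lem:one}
With high probability, $G$ has a family of at most $m$ disjoint paths, with at most $K$ vertices in total, of which at least $(1-5/D-o(1))K$ are good.
\end{lemma}

\begin{proof}
Here $I_h=G^h([N])$, which is the case $S=1$ of our setting. We first show that
\begin{equation}\label{eq:lln}
a_h\sim 2N/h\quad\text{in probability, if }1\ll h\ll\sqrt N .
\end{equation}
Explore the preimages of a fixed vertex $v$. Generation $0$ is $\{v\}$, and generation $j+1$ consists of the vertices not yet found that map into generation $j$. Let $Z_j$ be the size of generation $j$, and let $L_j$ be the number of vertices outside generations $0,\dots,j-1$. Put $\theta_j=Z_j/L_j$, with $0/0=0$.

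Given the past, $Z_{j+1}$ is binomial with parameters $L_{j+1}=L_j-Z_j$ and $\theta_j$. Hence $\E\theta_j\le\theta_0=1/N$. For $0<u\le\infty$ and $u'=1-e^{-u}$,
\[
\E[e^{-uZ_{j+1}}\mid\text{past}]\le e^{-u'Z_j(1-\theta_j)}\le e^{-u'Z_j}+2\theta_j .
\]
The last step is trivial if $\theta_j>\frac12$. Otherwise it follows from $e^{-t(1-\theta)}-e^{-t}\le\theta te^{-t/2}\le\theta$.

Let $u_0=\infty$ and $u_{i+1}=1-e^{-u_i}$. Iterating the inequality gives $\Pr(Z_h>0)\ge u_{h+1}-2h/N$. Also $u_h\sim2/h$, since $u_i\to0$ and $1/u_{i+1}-1/u_i\to\frac12$. As $Z_h>0$ implies $v\in I_h$, we get $\E a_h\ge(1-o(1))2N/h$. Theorem \ref{th:image} gives $\|a_h\|_2\le(1+o(1))2N/h$, and (\ref{eq:lln}) follows by Chebyshev's inequality.

Next we choose the paths. The number $c$ of cyclic vertices is at most $a_{\lceil\sqrt N\rceil}$, so $\E c=O(\sqrt N)=o(K)$. The {\em height} of any other vertex is the largest $j$ for which it lies in $I_j$. Let each vertex of height $j\ge1$ select one preimage of height $j-1$. This is the usual long-path decomposition of the noncyclic vertices. Exactly $n_j=a_j-a_{j+1}$ of its paths have more than $j$ vertices. If $h^*$ is the first index with $n_{h^*}\le m$, the $m$ longest paths therefore contain
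\[
\sum_{j\ge0}\min(m,n_j)=mh^*+a_{h^*}-c
\]
vertices.

Fix $\delta>0$ and apply (\ref{eq:lln}) at the finitely many values $h_i=\lceil i\delta\lambda\rceil$ with $1\le i\le\lceil2/\delta\rceil$. At each of them, $mh_i+a_{h_i}\ge(2-o(1))m\lambda$. Since $a_h$ is nonincreasing, $mh+a_h\ge(2-\delta-o(1))m\lambda$ for all $h\le2\lambda$. For larger $h$ this is trivial. As $\delta$ is arbitrary, our paths have at least $(1-o(1))K$ vertices. We shorten them, if necessary, to a total of $K$.

It remains to control the in-degrees. Fix a starting vertex and expose the first $\ell-1$ edges of its walk. If its $\ell$ vertices are distinct, the number of other edges entering them is dominated by a binomial variable with parameters $N$ and $\ell/N$. This reaches $4\ell$ with probability at most $(e/4)^{4\ell}\le e^{-\ell}$. By a union bound, with high probability every path with $\ell\ge2\ln N$ vertices has total in-degree at most $5\ell$. It then has at most $5\ell/D$ vertices of in-degree above $D$. The shorter paths and the first vertices account for only $O(m\ln N)=o(K)$ vertices.
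\end{proof}

Now let $\pi_1,\dots,\pi_S$ be independent uniform permutations, independent of $f$. Take $U(y,s)=(\pi_s(y),s)$ and $G_s=f\circ\pi_s$. Each $G_s$ is a uniformly random function. A path $y_0,\dots,y_\ell$ of $G_s$ gives a chain, starting at $(\pi_s(y_0),s)$, that covers $y_1,\dots,y_\ell$.

Among the families of at most $m$ disjoint paths of $G_s$ with at most $K$ vertices, choose uniformly one with the most good vertices. Let $H_s$ be its set of good vertices. Lemma \ref{lem:one} gives $\E|H_s|\ge(1-5/D-o(1))K$. We must check that the sets $H_s$ hardly overlap.

Given $f$, the $G_s$ are independent, and each is uniform among the functions with in-degrees $d(y)=|f^{-1}(y)|$. This distribution is invariant under every relabeling of $[N]$ that preserves $d$. Hence $q_y=\Pr(y\in H_s\mid f)$ is constant on each in-degree class. It vanishes unless $1\le d(y)\le D$, and $\sum_yq_y\le K$.

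With high probability, the class of in-degree $i$ has $(e^{-1}/i!+o(1))N$ elements for each $i\le D$. In that case $Sq_y=O(SK/N)=o(1)$ uniformly in $y$, and so
\[
\E\Big[\Big|\bigcup_sH_s\Big|\Bigm|f\Big]=\sum_y\big(1-(1-q_y)^S\big)\ge(1-o(1))\,S\sum_yq_y .
\]
Thus the union has expected size at least $(1-5/D-o(1))SK$. Let $D$ grow slowly enough, and fix permutations that do at least as well as the average. The union then has expected size $(1-o(1))SK$, and its size never exceeds $SK$. Combining this with Theorem \ref{th:cover}(b), we obtain:

\begin{theorem}\label{th:sharp}
Under (\ref{eq:range}), there are permutations $\pi_1,\dots,\pi_S$ for which Hellman's scheme satisfies
\begin{equation}
\frac{\Gamma(M)}{\sqrt{8SNM}}\longrightarrow1\quad\text{in probability}.
\end{equation}
\qed
\end{theorem}

\section{Analysis with a time limit}\label{sec:time}

A bound on the number of states does not directly bound the time, because a state that occurs only near the ends of chains is cheap to search. The nested sets $\Sigma_j$ allow us to account for this.

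Let $A\le N$ be the desired coverage, and assume
\begin{equation}\label{eq:A}
A/\sqrt N\ll M\ll A .
\end{equation}
The number of states is arbitrary. Fix $\varepsilon\in(0,1)$ and put
\[
T_0=(1-\varepsilon)\frac{2A^3}{27NM^2},\qquad
h=\Big\lceil\frac{2A}{3M}\Big\rceil,\qquad
d=\Big\lceil\frac{\varepsilon A}{6M}\Big\rceil,\qquad
\bar\sigma=\Big\lfloor\frac{T_0}{d}\Big\rfloor .
\]
Then $h\to\infty$ and $\bar\sigma=O(A^2/(NM))=o(M)$. Given a schedule of cost at most $T_0$, define
\begin{equation}\label{eq:sets}
\Sigma_j=\{s:t_s\ge d+h-j\}\qquad(0\le j\le h).
\end{equation}
These sets increase with $j$, and they satisfy
\[
\sigma\le\bar\sigma,\qquad \tau\le\sum_{i\ge1}|\{s:t_s\ge i\}|\le T_0 .
\]

Consider a table with at most $M$ chains that obeys the schedule. Let $v$ be a node that is neither among the first $h$ nor among the last $d$ of its chain. The $h$ steps of the chain leading to $v$ form a witness, so $v\in I_h$. The coverage is therefore at most
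\begin{equation}\label{eq:split}
M(h+d)+a_h=\Big(\frac23+\frac\varepsilon6+o(1)\Big)A+a_h .
\end{equation}

If $\Sigma_0$ is empty, then $a_h=0$. So suppose that it is not, which implies $\bar\sigma\ge1$. For any $k\ll M/\bar\sigma$, Theorem \ref{th:image} gives
\[
\|a_h\|_k\le(1+o(1))\frac{2NT_0}{h^2}+o(Mh)\le(1-\varepsilon+o(1))\frac A3,
\]
uniformly over the schedules. If $a_h\le(1+\varepsilon/4)\|a_h\|_k$, then (\ref{eq:split}) is at most $(1-\varepsilon/12+o(1))A<A$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr\big(a_h>(1+\varepsilon/4)\|a_h\|_k\big)\le(1+\varepsilon/4)^{-k}.
\end{equation}
Letting $k\to\infty$ gives the time bound for a fixed schedule.

\begin{theorem}\label{th:time}
Assume (\ref{eq:A}) and fix $\varepsilon\in(0,1)$. Take any scheme, and any schedule that does not depend on $f$ and has cost
\begin{equation}\label{eq:T}
T\le(1-\varepsilon)\,\frac{2}{27}\,\frac{A^3}{NM^2}.
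\end{equation}
With high probability, no table with at most $M$ chains obeys the schedule and covers $A$ values. \qed
\end{theorem}

For $A=pN$, this gives $T\ge(2/27-o(1))\,p^3N^2/M^2$ throughout the range $\sqrt N\ll M\ll N$.

The order $A^3/(NM^2)$ cannot be improved. The table of Section \ref{sec:sharp} covers $A\sim2m\lambda S$ values. Cut its chains into pieces of at most $\lceil K/m\rceil$ nodes. This leaves at most $M_*=2mS$ chains, which obey a fixed schedule of cost $(1+o(1))2\lambda S\sim A^3/(2NM_*^2)$. In that range, the best constant thus lies between $2/27$ and $1/2$.

\subsection{Bounding the time when the schedule depends on the table}

The event in (\ref{eq:tail}) depends on the schedule only through the sets (\ref{eq:sets}). These are determined by a list of $\bar\sigma$ pairs, with repetitions allowed, each giving a state of $\Sigma_h$ and the first index at which it appears. So there are at most $(S(h+1))^{\bar\sigma}\le(SN)^{\bar\sigma}$ events to consider. A union bound succeeds if we can choose $k$ with
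\[
\bar\sigma\ln(SN)\ll k\ll M/\bar\sigma .
\]
Since $\bar\sigma=O(A^2/(NM))$, we obtain the following.

\begin{theorem}\label{th:adaptive}
Assume (\ref{eq:A}) and $A^4\ln(SN)\ll N^2M^3$, and fix $\varepsilon\in(0,1)$. For every scheme, with high probability, no table with at most $M$ chains and coverage at least $A$ obeys any schedule whose cost satisfies (\ref{eq:T}). \qed
\end{theorem}

For smaller $M$ we can dispense with the union bound, provided that the scheme has $S=O(N/M)$ states, as those of Hellman and Oechslin do. Fix $p\in(0,1)$, let $\sqrt N\ll M\ll N$, and let $T\ll N^2/M^2$.

Take $d=\lceil pN/(6M)\rceil$, let every $\Sigma_j$ be $[S]$, and let $\ev$ be the sure event. Theorem \ref{th:image} gives $\alpha_d\le3SN/d+2Sd=O(N)$. Hence there is an index $j$ with $d\le j<2d$ such that
\[
\Delta:=\alpha_j-\alpha_{j+1}\le\alpha_d/d=O(M).
\]
Apply Lemma \ref{lem:collide} at this index, with $h=2d$.

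Suppose that a table with at most $M$ chains obeys some schedule of cost at most $T$. The set $\Sigma=\{s:t_s\ge d\}$ has at most $T/d=o(N/M)$ elements. Apart from the first $j$ and the last $d$ nodes of each chain, all nodes of the table lie in $I_j$ and have their state in $\Sigma$. Their number is at most
\[
\sum_{s\in\Sigma}|X_s|\le\Big(\frac Td\sum_{s\in[S]}m_s^2\Big)^{1/2}+\Big(a_j-\sum_{s\in[S]}m_s\Big).
\]
The right side is nonnegative and depends on neither the table nor the schedule. By (\ref{eq:m1}) and (\ref{eq:m2}), its expectation is at most
\[
\sqrt{2N\Delta T/d}+\Delta+4dS=o(N).
\]
With high probability, all such tables therefore have coverage at most $3dM+o(N)=pN/2+o(N)$.

\begin{theorem}\label{th:few}
Fix $p\in(0,1)$, and let $\sqrt N\ll M\ll N$, $S=O(N/M)$ and $T\ll N^2/M^2$. For every scheme, with high probability, no table with at most $M$ chains and coverage at least $pN$ obeys any schedule of cost at most $T$. \qed
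\end{theorem}

One case of the time bound remains open. It is the case where, simultaneously, the schedule depends on the table, the scheme has $S\gg N/M$ states, and $M^3=O(N^2\ln(SN))$. There our tail estimate is too weak for the union bound, and we do not prove $T=\Omega(N^2/M^2)$. The results on coverage and on the number of states are not affected.

\end{document}
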